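\documentclass[11pt,a4paper]{amsart}

\usepackage[margin=30truemm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=(\arabic*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\del}{\partial}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\MC}{\mathsf{MC}}
\DeclareMathOperator{\MH}{\mathsf{MH}}
\DeclareMathOperator{\Tor}{\mathsf{Tor}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rank}{rank}

\title[Minimal flat resolution and magnitude homology]{Minimal flat resolution and magnitude homology of kite-free metric spaces}
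\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Asao and Wakatsuki computed the magnitude homology of geodetic metric spaces from a minimal projective resolution. In this article, we treat the larger class of kite-free spaces, which also contains every subset of every complete Riemannian manifold. We prove that their magnitude homology is a free $\Z$-module, and we describe it by an explicit recursion. For finite spaces, the recursion gives all ranks and a basis of cycles. As a consequence, we decide exactly which bounds on the number of geodesics and on their branching exclude torsion. We also correct the known basis for infinite geodetic spaces, and we compute the magnitude homology of finite centrally symmetric subsets of spheres.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The {\it magnitude homology} $\MH^\ell_n(X)$ of a (quasi) metric space $X$ is due to Hepworth--Willerton (\cite{HW}) and Leinster--Shulman (\cite{LS}). Its chains are tuples of points of total length $\ell$, and its differential removes a point that lies between its two neighbours. It can have torsion (\cite{KY}, \cite{SS}), and it is known completely only for special classes of spaces.

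Asao and Ivanov (\cite{AI}) identified magnitude homology with a $\Tor$ functor. Using this, Asao and Wakatsuki (\cite{AW}) showed that a finite {\it geodetic} space, one whose intervals are totally ordered, has free magnitude homology with a basis of single tuples. For even cycle graphs, which are not geodetic, they built a separate resolution and recovered the ranks found by Gu (\cite{Gu}). Gomi (\cite{Go}) determined the magnitude homology of the geodesic spaces in which distinct geodesics with the same ends have no common interior point. These include complete Riemannian manifolds. More recent computations concern tope graphs (\cite{Ko}) and families of diagonal graphs (\cite{MNST}). These results do not cover a general finite subset of a round sphere or of a flat torus.

In this article, we allow any number of geodesics between two points. We write $x\le y\le z$ when $d(x,y)+d(y,z)=d(x,z)<\infty$. A {\it kite} consists of two incomparable points $y,y'$ of an interval $I(a,b)$, together with a point $z$ such that
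\[
z\neq b,\quad y\le b\le z,\quad y'\le b\le z,\qquad\text{or}\qquad z\neq a,\quad z\le a\le y,\quad z\le a\le y'.
\]
So a kite is a pair of geodesics with the same ends and a common tail. Geodetic spaces have no kites, and neither do spaces in which geodesics do not branch. Our main result is the following.

\begin{thm}[Theorem \ref{main}, Proposition \ref{finite}]\label{thm1}
Let $X$ be a kite-free quasi metric space, finite or infinite. Then $\MH^\ell_n(X)$ is a free $\Z$-module for all $n$ and $\ell$. More precisely, it is a direct sum of the groups $N_l$ of Definition \ref{dffan}, indexed by the recursion of Section \ref{forest}. If $X$ is finite, then the recursion gives a basis of cycles, and it gives the ranks by integer arithmetic alone.
\end{thm}

\begin{cor}\label{riem}
Every subset of a complete connected Riemannian manifold, with the restricted distance, has free magnitude homology.
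\end{cor}

For a finite geodetic space, Theorem \ref{thm1} returns the basis of \cite[Theorem 1.1]{AW}. The arXiv version of that theorem is stated for infinite spaces as well, but there the listed tuples need not span. Example \ref{menger} is a geodetic space for which the list is empty and $\MH^2_2\ne0$. Theorem \ref{thm1} shows that freeness is still true, and Corollary \ref{geod} gives the correct description.

Next we ask how far the hypothesis can be relaxed. Let $\mathcal M(k,\beta)$ be the class of metric spaces in which every interval has at most $k$ pairwise incomparable points, and every pair $x\neq y$ has at most $\beta$ pairwise incomparable extensions $z$ with $x\le y\le z$. The class $\mathcal M(1,\infty)$ is that of geodetic spaces.

\begin{thm}[Theorem \ref{sharp}]\label{thm2}
Let $k,\beta\in\{1,2,\dots,\infty\}$. All spaces in $\mathcal M(k,\beta)$ have torsion-free magnitude homology if and only if $k=1$ or $\beta=1$.
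\end{thm}

The space with torsion used here is a metric form of a construction of Fu and Ivanov (\cite{FI}). In it, distinct geodesics with the same ends have no common interior point. Thus Gomi's condition, which is weaker than ours for geodesic spaces, does not suffice for general metric spaces.

The recursion of Theorem \ref{thm1} is not a closed formula, but it gives one in symmetric situations. We carry this out for all finite centrally symmetric subsets of spheres (Theorem \ref{sphere}). Even cycle graphs are a special case.

The proof builds a resolution from two kinds of pieces. A {\it thread} runs along a locally straight line, and is a variant of the chains of Anick (\cite{An}) and of \cite{AW}. A {\it fan} records the linear relations among parallel geodesics. The two kinds are attached to each other alternately, a pattern suggested by Bergman's theory of coproducts (\cite{Be}). Fans have no torsion because of a rigidity argument modelled on reflection functors (\cite{BGP}) and on Katz's algorithm (\cite{Ka}). The resulting rank formula \eqref{rankformula} resembles the ladder formula for $\tau$-categories (\cite{Iy}).

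\section{Preliminaries}
\subsection{Conventions for metric spaces}
A {\it quasi metric space} is a set $X$ with a map $d\colon X\times X\to[0,\infty]$ that satisfies the triangle inequality and vanishes exactly on the diagonal.

\begin{df}
For $a,b\in X$ and $x\ne y\in X$, we put
\begin{gather*}
I(a,b)=\{z\mid a\le z\le b\},\\
E^+(x,y)=\{z\mid x\le y\le z\},\qquad E^-(x,y)=\{z\mid z\le x\le y\}.
\end{gather*}
We order $I(a,b)$ by declaring $z\preceq z'$ if $a\le z\le z'$, or equivalently $z\le z'\le b$. We order $E^+(x,y)$ by the relation $y\le z\le z'$, and $E^-(x,y)$ by the relation $z\le z'\le x$.
\begin{enumerate}
\item $X$ is {\it geodetic} if all $I(a,b)$ are totally ordered.
\item $X$ is {\it non-branching} if all $E^\pm(x,y)$ are totally ordered.
\item $X$ is {\it kite-free} if $I(a,b)\cap E^-(b,z)$ is totally ordered whenever $z\neq b$, and $I(a,b)\cap E^+(z,a)$ is totally ordered whenever $z\ne a$.
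\end{enumerate}
\end{df}

The two orders agree on each intersection in (3). Hence (1) and (2) each imply (3). All three properties pass to subspaces. They also pass to the opposite space, so every statement below has a mirror image.

\begin{lem}\label{nonbr}
A complete connected Riemannian manifold is non-branching.
\end{lem}
\begin{proof}
Fix a minimizing geodesic $\gamma$ from $x$ to $y\ne x$. If $x\le y\le z$, then $\gamma$ followed by a minimizing geodesic from $y$ to $z$ is minimizing, hence smooth. So $z$ lies on the prolongation of $\gamma$, which is minimizing up to $z$. Any two such points are comparable.
\end{proof}

\subsection{Routes}
A {\it tuple} is a sequence $(x_0,\dots,x_n)$ with $0<d(x_{i-1},x_i)<\infty$ for all $i$. Its length is the sum of these distances. The group $\MC^\ell_n(X)$ is free on the tuples of length $\ell$ with $n+1$ entries. The differential is $\sum_{0<i<n}(-1)^i\del_i$, where $\del_i$ deletes $x_i$ if $x_{i-1}\le x_i\le x_{i+1}$ and is zero otherwise.

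These deletions generate an equivalence relation on tuples. We call its classes {\it routes}. A route $v$ has a length $\ell(v)$, a starting point, and an end point $|v|$, and routes can be concatenated. We have
\[
\MC^\ell_*(X)=\bigoplus_{\ell(\omega)=\ell}\MC_*(\omega),
\]
where $\MC_*(\omega)$ is spanned by the tuples in the route $\omega$. We denote its homology by $\MH_*(\omega)$.

Fix a route $\omega$. For routes $u,v$, write $u\preceq v$ if $v=uu'$ for some route $u'$. Let
\[
Y=Y_\omega=\{v\mid v\preceq\omega\}.
\]
This is a poset whose least element $o$ is a route of length $0$. We write $u\to v$ if $u\preceq v$ and $\ell(v)-\ell(u)=d(|u|,|v|)$. In this case $v$ is obtained from $u$ by the single step to $|v|$. For $u\preceq v\preceq w$, the triangle inequality gives
\begin{equation}\label{basic}
u\to w\iff u\to v,\quad v\to w\quad\text{and}\quad |u|\le|v|\le|w|.
\end{equation}
Consequently, if $u\to w$, then $v\mapsto|v|$ is an isomorphism from the interval $[u,w]$ of $Y$ to $I(|u|,|w|)$.

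\subsection{Magnitude homology as a derived functor}
Let $R$ be the ring, with local units, that has a $\Z$-basis $\{e_{uv}\mid u\to v\}$. The product $e_{uv}e_{vw}$ is $e_{uw}$ if $u\to w$, and all other products of basis elements are zero. We write $e_v=e_{vv}$ and $P_v=e_vR$. Let $\Z_v$ be the left or right module $\Z$ on which $e_v$ acts as the identity and the other basis elements act as zero.

The normalized bar resolution $B_*$ of the right module $\Z_o$ has in degree $n$ one summand $P_{v_n}$ for each chain $o=v_0\prec\dots\prec v_n$ with $v_{i-1}\to v_i$. The chains with $v_n=\omega$ correspond to the tuples in $\omega$, and $B_*\otimes_R\Z_\omega=\MC_*(\omega)$ by \eqref{basic}. So we obtain the description of \cite{AI}, one route at a time:
\begin{equation}\label{tor}
\MH_n(\omega)=\Tor^R_n(\Z_o,\Z_\omega).
\end{equation}

\section{Lines in kite-free spaces}
From here until Section \ref{sechom}, $X$ is kite-free. In this section, we show that geodesics do not branch inside $Y$, although they may branch in $X$.

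\subsection{Finite spaces}
Suppose that $X$ is finite. An {\it edge} is a pair $(x,y)$ of distinct points with $I(x,y)=\{x,y\}$. A {\it path} is a tuple whose steps are edges. It is a {\it geodesic} if its length is the distance between its ends, so the geodesics from $a$ to $b$ are the maximal chains of $I(a,b)$. Two distinct geodesics with the same ends are {\it parallel}. Two consecutive edges are {\it straight} if they form a geodesic.

A {\it flip} replaces a subpath of a path by a parallel geodesic. Replacing each step of a tuple by a geodesic gives a path, which is unique up to flips and depends, up to flips, only on the route. So routes are paths modulo flips. We denote this equivalence of paths by $\sim$.

\begin{lem}\label{parallel}
Let $p$ and $q$ be parallel geodesics.
\begin{enumerate}
\item Their first edges are distinct, and so are their last edges.
\item No edge is straight with both first edges, or with both last edges.
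\item $p$ is not a proper subpath of a geodesic.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose first that $p$ and $q$ begin with distinct edges $(a,y)$ and $(a,y')$. Then $y$ and $y'$ are incomparable, so an edge $(z,a)$ that is straight with both would give a kite. Now suppose that $p$ and $q$ have a common initial part. The last edge of the longest such part is straight with the first edges of the two remainders, which is impossible by what we have just shown. This and its mirror image prove (1) and (2). If $\alpha p$ were a geodesic for an edge $\alpha$, then $\alpha p$ and $\alpha q$ would contradict (1). The same applies to $p\alpha$.
\end{proof}

The next lemma is proved by Garside's method (\cite{Ga}).

\begin{lem}\label{garside}
Let $\alpha\gamma\sim\alpha'\gamma'$, where $\alpha,\alpha'$ are edges and $\gamma,\gamma'$ are paths. If $\alpha=\alpha'$, then $\gamma\sim\gamma'$. If $\alpha\neq\alpha'$, then there are parallel geodesics $\alpha p$, $\alpha'p'$ and a path $\delta$ with $\gamma\sim p\delta$ and $\gamma'\sim p'\delta$.
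\end{lem}
\begin{proof}
We use induction on the length, which takes finitely many values below any bound. The conclusion holds for a single flip by Lemma \ref{parallel} (1). So it suffices to show that if it holds for $(\alpha\gamma,\alpha'\gamma')$ and for $(\alpha'\gamma',\alpha''\gamma'')$, then it holds for $(\alpha\gamma,\alpha''\gamma'')$. This is clear if $\alpha=\alpha'$ or $\alpha'=\alpha''$. Otherwise we have
\[
\gamma\sim p\delta,\qquad p'\delta\sim\gamma'\sim q'\varepsilon,\qquad \gamma''\sim q''\varepsilon,
\]
where $\alpha p,\alpha'p'$ are parallel and $\alpha'q',\alpha''q''$ are parallel.

We claim that $p'=q'$. If not, then by Lemma \ref{parallel} (3) the paths $\alpha'p'$ and $\alpha'q'$ have a common initial part $c$ followed by distinct edges $\beta$ and $\beta'$. By induction, we can cancel the common initial part of $p'$ and $q'$ from $p'\delta\sim q'\varepsilon$. By induction again, $\beta$ and $\beta'$ begin two parallel geodesics. Both are straight with the last edge of $c$, contrary to Lemma \ref{parallel} (2).

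So $p'=q'$, and $\delta\sim\varepsilon$ by cancellation. The geodesics $\alpha p$ and $\alpha''q''$ have the same ends. They are equal if $\alpha=\alpha''$ and parallel otherwise, and in both cases the conclusion follows.
\end{proof}

In particular, routes can be cancelled on both sides. We regard $Y$ as a finite acyclic quiver, with an arrow from $v$ to $v\alpha$ whenever $\alpha$ is an edge and $v\alpha\in Y$.

\begin{lem}\label{finitelines}
\begin{enumerate}
\item Each arrow of $Y$ is straight with at most one following arrow and at most one preceding arrow.
\item Let $u\in Y$, and let $q,q'$ be geodesics that each have a parallel. If $uq,uq'\in Y$, then $uq=uq'$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $v\alpha,v\alpha'\in Y$ with $\alpha\ne\alpha'$. Write $\omega=v\alpha\gamma=v\alpha'\gamma'$ and cancel $v$. By Lemma \ref{garside}, the edges $\alpha,\alpha'$ begin parallel geodesics $p,p'$ with $vp=vp'\in Y$. So no edge is straight with both. Similarly, two distinct arrows into $v$ are given by distinct edges, and these edges end two parallel geodesics. This proves (1).

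By (1) and Lemma \ref{parallel} (3), a geodesic $q$ as in (2) is determined by $u$ and its first edge. So either $q=q'$, or $q,q'$ are the geodesics $p,p'$ above for $v=u$.
\end{proof}

\subsection{Definition of lines}
Now let $X$ be of arbitrary cardinality. A pair $u\prec w$ in $Y$ with $u\to w$ is a {\it segment} if $[u,w]$ is totally ordered, and is {\it ambiguous} otherwise.

\begin{prop}\label{lines}
There is a family of totally ordered subsets of $Y$, called lines, such that the following hold.
\begin{enumerate}
\item If $u\prec v\prec w$ and $u\to w$, then $(u,v)$ and $(v,w)$ are segments, and some line contains $u$, $v$ and $w$.
\item Exactly one line contains both ends of a given segment.
\item A line that contains both ends of an ambiguous pair contains a point strictly between them.
\item For each $u$, there is at most one $w$ such that $(u,w)$ is ambiguous.
\end{enumerate}
\end{prop}
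In (4), we call $w$ the {\it partner} of $u$.
\begin{proof}
In (1), two incomparable points of $[u,v]$ would form a kite with $|w|$. So $(u,v)$ is a segment, and likewise $(v,w)$. In this situation we declare $(u,v)$ equivalent to $(v,w)$, and also to $(u,w)$ if the latter is a segment. This generates an equivalence relation on segments. The {\it line} of a class is the set of ends of its segments. Then (1) holds.

Any finite set of elements of $Y$, with finitely many relations among them, involves only finitely many points of $X$. So it lifts to the poset $Y_0$ of a route in a finite subspace. In particular, (4) follows from Lemma \ref{finitelines} (2).

Let $u\ne v$ lie on the line of a class $C$. They are ends of two segments joined by finitely many generating relations. Lift all of these to some $Y_0$. There each of the segments is a unique path. By Lemma \ref{finitelines} (1), they all lie in one maximal path $\Gamma$ of the quiver $Y_0$ whose consecutive arrows are straight. Hence $u$ and $v$ are comparable, say $u\prec v$. Moreover, every arrow of $\Gamma$ maps to a segment in $C$. This is clear if $\Gamma$ has one arrow. Otherwise consecutive arrows map to equivalent segments by (1), and each lifted segment is equivalent to its first arrow.

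If $u\to v$, then the part of $\Gamma$ from $u$ to $v$ is a geodesic. If $(u,v)$ is a segment, then it is equivalent to the first arrow of this part, so it belongs to $C$. This proves (2). If $(u,v)$ is ambiguous, then this part is not a single arrow. This proves (3).
\end{proof}

\section{Threads and fans}
\subsection{Cuts}
Let $L$ be a line. A {\it cut} of $L$ is an upward closed subset, and we order cuts by reverse inclusion. We identify $z\in L$ with the cut $\{y\in L\mid z\preceq y\}$, and we put $z^+=\{y\in L\mid z\prec y\}$. Thus, for a cut $x$ and $z\in L$, the relation $x\preceq z$ means $z\in x$. A {\it gap} is a non-empty cut that is not a point of $L$. If $X$ is finite, then there are no gaps, and $z^+$ is the next point of $L$ or the empty cut.

For a cut $x$, we define a cut $f(x)$ and a set $D(x)$ by
\begin{align*}
f(x)&=\{z\in L\mid \text{there is $y\in L$ with $x\preceq y\preceq z$ and $y\not\to z$}\},\\
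D(x)&=\{z\in L\mid x\preceq z\prec f(x)\}.
\end{align*}
If $x$ is a point, then $D(x)=\{z\in L\mid x\to z\}$. A {\it source} is a point $x\in L$ that has a partner $c$ in $L$. In this case $f(x)=c^+$ by Proposition \ref{lines} (1), and we put $\bar f(x)=c$. For every other cut, we put $\bar f(x)=f(x)$. Then
\begin{equation}\label{mono}
x\prec x'\ \Longrightarrow\ f(x)\preceq\bar f(x').
\end{equation}
Indeed, $f$ preserves the order. If $x'$ is a source with partner $c$, choose $y\in L$ with $x\preceq y\prec x'$. Then $y\not\to c$ by Proposition \ref{lines} (1), so $c\in f(x)$.

\subsection{Admissible runs}
A {\it run on $L$ with $r\geq1$ steps} is a sequence $b_0\prec\dots\prec b_r$ in $L$ in which each $b_i$ is the partner of $b_{i-1}$. The line $L$ is part of the data. By \eqref{mono}, a run on $L$ is determined by $r$ and either of its ends. A {\it subrun} is a run formed by consecutive entries.

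For an ambiguous pair $(a,b)$, let $S(a,b)$ be the set of lines that contain $a$ and $b$. For finite $X$, these correspond to the geodesics from $|a|$ to $|b|$. We say that a word $(L_1,\dots,L_r)\in\prod_iS(b_{i-1},b_i)$ {\it contains} the run $(b_i,\dots,b_j)$ on $L'$ if $L_{i+1}=\dots=L_j=L'$.

A {\it marked cut} is a pair $(x,r)$, where $x$ is a cut, and either $r=0$ or $x$ is the last point of a run on $L$ with $r$ steps. We call $x$ the position and $r$ the mark, and we order marked cuts lexicographically.

\begin{df}\label{dfadm}
We define a map $s$ on marked cuts, and two properties of runs, as follows.
\begin{enumerate}
\item We put $s(x,r)=(\bar f(x),r+1)$ if $x$ is a source and the run with $r+1$ steps that ends at $\bar f(x)$ is alive. Otherwise we put $s(x,r)=(f(x),0)$.
\item For a run $(b_0,\dots,b_r)$ on $L$, put $y_0=(b_0^+,0)$ and $y_j=s(y_{j-1})$. The run is {\it admissible} if the position of $y_j$ is less than $b_{j+1}$ for all $0\le j<r$.
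\item The run is {\it alive} if it is admissible and has a {\it detour}. This is a word $(L_1,\dots,L_r)\in\prod_iS(b_{i-1},b_i)$, with all $L_i\ne L$, that contains only admissible runs.
\end{enumerate}
\end{df}
The mark of $y_j$ is at most $j$. So (2) uses (3) only for runs with fewer than $r$ steps, and the definition is an induction on $r$. Runs with one step are admissible by Proposition \ref{lines} (3).

\begin{lem}\label{order}
Subruns of admissible runs are admissible, and subruns of alive runs are alive. The map $s$ preserves the order.
\end{lem}
\begin{proof}
Assume the first sentence for runs with at most $r$ steps. We check that $s$ preserves the order on marks less than $r$. Let $(x,i)\preceq(x',i')$. If $x\prec x'$, then \eqref{mono} gives
\[
s(x,i)\preceq(f(x),0)\preceq(\bar f(x'),0)\preceq s(x',i').
\]
If $x=x'$, then the order could be violated only if $s(x',i')$ had a positive mark and $s(x,i)$ did not. The assumption excludes this.

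Now let $(b_0,\dots,b_{r+1})$ be admissible, with sequence $y_j$. It clearly stays admissible when $b_{r+1}$ is omitted. Let $y'_j$ be the sequence of $(b_1,\dots,b_{r+1})$. The position of $y_1$ is at least $\bar f(b_0^+)\succeq f(b_0)=b_1^+$, so $y_0'\preceq y_1$. Hence $y'_{j-1}\preceq y_j$ for $1\le j\le r$, and this subrun is also admissible. A detour restricts to a detour of any subrun. This completes the induction.
\end{proof}

\subsection{Threads}
\begin{df}
Let $b_0\in L$ and $t\ge0$. If $t>0$, assume that an alive run $(b_0,\dots,b_t)$ on $L$ exists. Define marked cuts $\xi_n=(x_n,r_n)$ by
\[
\xi_0=(b_0,0),\qquad \xi_1=(b_0^+,0),\qquad
\xi_{n+2}=\begin{cases}s(\xi_n)& n\ne 2t,\\ (f(x_n),0)& n=2t.\end{cases}
\]
Let $M\le\infty$ be the least index with $x_{M+1}\succeq\bar f(x_M)$. The $\xi_n$ with $n\le M$ are the {\it terms} of the {\it thread on $L$ from $b_0$ with lifetime $t$}. A {\it string} of the thread is a maximal sequence of terms $\xi_n,\xi_{n+2},\xi_{n+4},\dots$ with marks $0,1,2,\dots$.
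\end{df}
Every term belongs to exactly one string. We always have $\xi_{n+2}\succeq s(\xi_n)$ and $\bar f(x_n)\preceq x_{n+2}\preceq f(x_n)$. Moreover, $r_{n+2}>0$ if and only if $x_{n+2}\prec f(x_n)$.

\begin{lem}\label{thread}
A thread has the following properties.
\begin{enumerate}
\item The positions of the terms increase strictly. If $n<M$ and $r_{n+2}>0$, then $\xi_{n+2}$ is a term.
\item The string of $\xi_0$ consists of $\xi_{2u}=(b_u,u)$ for $0\le u\le t$. If such a $b_u$ is a source with partner $b_{u+1}$, then $\xi_{2u+1}$ is a term if and only if the run $(b_0,\dots,b_{u+1})$ is admissible.
\item Let $z\in L$ with $b_0\prec z$, and suppose that $J=\{n\le M\mid z\in D(x_n)\}$ is not empty. With $j=\min J$, exactly one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $z\prec\bar f(x_j)$ and $J=\{j,j+1\}$. If $x_{j+1}=z$, then $r_{j+1}=0$.
\item $x_j$ is a source with partner $z$. If $j=M$, then $J=\{j\}$. If $j<M$, then $x_{j+1}\prec z$, and $J$ is $\{j,j+1\}$ or $\{j,j+1,j+2\}$ according as $r_{j+2}=0$ or $r_{j+2}>0$. In the last case $x_{j+2}=z$.
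\end{enumerate}
\end{enumerate}
\end{lem}
\begin{proof}
(1) For $n<M$, we have $x_{n+1}\prec\bar f(x_n)\preceq x_{n+2}$. If also $r_{n+2}>0$, then $x_{n+2}\prec f(x_n)\preceq\bar f(x_{n+1})$ by \eqref{mono}.

(2) The $\xi_{2u+1}$ are the $y_u$ of Definition \ref{dfadm}. So the claim follows by induction on $u$ from (1) and Lemma \ref{order}.

(3) We have $x_{j+1}\preceq z$. For $j=0$, this is the assumption $b_0\prec z$. For $j>0$, it follows from $j-1\notin J$, which gives $z\succeq f(x_{j-1})\succeq x_{j+1}$. If $j<M$, then $z\prec f(x_j)\preceq f(x_{j+1})$, so $j+1\in J$.

Suppose that $z\prec\bar f(x_j)$. Then $j<M$ and $z\prec x_{j+2}$, so $J=\{j,j+1\}$. If $z=x_{j+1}$ and $r_{j+1}>0$, then $z\prec f(x_{j-1})$ and $j-1\in J$, a contradiction. This is case (a). Otherwise $\bar f(x_j)\preceq z\prec f(x_j)$, so $x_j$ is a source with partner $z$. If $j<M$, then $x_{j+1}\prec z\preceq x_{j+2}$, with equality exactly when $r_{j+2}>0$. Together with (1), this gives (b).
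\end{proof}

\subsection{Fans}
We fix an integer $m\ge1$. It only serves to keep fans finite in length, and it will be taken larger than the homological degree of interest.

\begin{df}\label{dffan}
A {\it fan} at $b_0\in Y$ consists of the successive partners $b_1,b_2,\dots$ of $b_0$, as long as they exist and the index is at most $m$, together with at most one distinguished run that starts at $b_0$, called the {\it cap}. A run is {\it forbidden} if it is the cap or is not admissible. Put $S_l=S(b_{l-1},b_l)$ and $N_0=\Z$. For $l\geq1$, let $N_l$ be the group of finitely supported functions $\varphi\colon S_1\times\dots\times S_l\to\Z$ such that
\begin{enumerate}
\item the sum of $\varphi$ over any one variable is zero,
\item $\varphi$ vanishes on every word that contains a forbidden run.
\end{enumerate}
\end{df}

Each $N_l$ is free, being a subgroup of a free abelian group. For $L\in S_{l+1}$, define $\pi_L\colon N_{l+1}\to N_l$ by $\pi_L\varphi=\varphi(-,L)$. For any line $L$, let $\K^L_l$ be the flag in $N_l$ formed by $0$, $N_l$, and the kernels of those iterates $\pi_L^u\colon N_l\to N_{l-u}$ that are defined.

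For $L\in S_{l+1}$, we define $A_L\in\K^L_l$ as follows. Among the runs $(b_i,\dots,b_{l+1})$ on $L$, take the shortest forbidden one, and put $A_L=\Ker\pi_L^{\,l-i}$. If there is none, put $A_L=N_l$. Directly from the definition, we have an exact sequence
\begin{equation}\label{exact}
0\too N_{l+1}\xrightarrow{\ (\pi_L)\ }\bigoplus_{L\in S_{l+1}}A_L\xrightarrow{\ \text{sum}\ }N_l,
\end{equation}
and for $L\in S_{l+1}$ we have
\begin{equation}\label{flags}
\K^L_{l+1}=\{0\}\cup\{\pi_L^{-1}(E)\mid E\in\K^L_l,\ E\subset A_L\}.
\end{equation}

The following proposition will be proved in Section \ref{secla}.

\begin{prop}\label{fanprop}
Every fan has the following properties.
\begin{enumerate}
\item The subgroup $\sum_{L\in S_{l+1}}A_L$ has a complement $C_l$ in $N_l$.
\item Let $L$ be a line, and let $i\le l\le j$ be a maximal interval of indices with $b_l\in L$. Then $N_i,\dots,N_j$ have bases whose union is partitioned into {\em bars}. A bar is a sequence $\varphi_h,\dots,\varphi_{h+t}$ with $\varphi_l\in N_l$ and $\pi_L\varphi_{l+1}=\varphi_l$, such that $\pi_L\varphi_h=0$ if $h>i$.
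\item If all $S_l$ are finite, then for $L\in S_{l+1}$ and $E\in\K^L_l$ with $E\subset A_L$, we have
\begin{equation}\label{rankformula}
\rank\pi_L^{-1}(E)=\max\Bigl\{0,\ \rank E+\sum_{L'\in S_{l+1}\setminus\{L\}}\rank A_{L'}-\rank N_l\Bigr\}.
\end{equation}
\end{enumerate}
\end{prop}

For each fan, we choose complements and bases as above, using the basis $\{1\}$ of $N_0$. We call the bases in (2) the {\it $L$-bases}. They depend on $L$.

\begin{lem}\label{bars}
Let $\varphi_h,\dots,\varphi_{h+t}$ be a bar on $L$.
\begin{enumerate}
\item If $t>0$, then the run $(b_h,\dots,b_{h+t})$ on $L$ is alive.
\item Let $h\le l\le h+t$ and $L\in S_{l+1}$. Then $\varphi_l\in A_L$ if and only if the run $(b_h,\dots,b_{l+1})$ on $L$ is not forbidden. The group $A_L$ is spanned by the $L$-basis elements it contains.
\item Suppose that $h=0$ and that the cap, if there is one, is on $L$. If $L\in S_1\cap\dots\cap S_l$, then $t\ge l$ if and only if the run $(b_0,\dots,b_l)$ on $L$ is alive and does not have the cap as a subrun.
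\end{enumerate}
\end{lem}
\begin{proof}
(1) The function $\varphi_{h+t}$ is non-zero on a word that ends with $t$ letters $L$, so the run is admissible. Since the sum over each variable is zero, we can replace these $t$ letters, one at a time, by letters other than $L$ while keeping the value non-zero. The new letters form a detour.

(2) The kernel of $\pi_L^{\,l-i}$ on $N_l$ is spanned by the elements of the bars that start after $i$. So $\varphi_l\in A_L$ if and only if no run $(b_i,\dots,b_{l+1})$ on $L$ with $i\ge h$ is forbidden. By Lemma \ref{order}, and since the cap starts at $b_0$, it is enough to test $i=h$.

(3) We have $t\ge l$ if and only if some $\varphi\in N_l$ is non-zero at $(L,\dots,L)$. This implies the stated condition, as in (1). Conversely, take a detour $(L_1,\dots,L_l)$ and put $\varphi=\bigotimes_i(\delta_L-\delta_{L_i})$, where $\delta$ denotes an indicator function. A run contained in a word in the support of $\varphi$ is either a subrun of the given run or is contained in the detour. So it is not forbidden, and $\varphi\in N_l$.
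\end{proof}

\section{Minimal flat resolution for kite-free spaces}
\subsection{The recursion}\label{forest}
We now generate a family of fans and threads, each with a degree. In a fan of degree $e$, the group $N_l$ has degree $e+2l$. In a thread of degree $e$, the term $\xi_n$ has degree $e+n$. Each application of a rule produces a new member of the family.
\begin{enumerate}[label=(R\arabic*),start=0]
\item There is one fan at $o$, of degree $0$ and without a cap.
\item Each bar $\varphi_h,\dots,\varphi_{h+t}$ of a fan on a line $L$, unless it is inherited in the sense of (R2), produces a thread on $L$ from $b_h$ with lifetime $t$. The thread has the degree of $\varphi_h$. We pair the bar with the string of $\xi_0$.
\item Each term $\xi_n=(x_n,0)$ of a thread on $L$, where $n\ge1$ and $x_n$ is a point, produces a fan at $x_n$ with the degree of $\xi_n$. If the string of $\xi_n$ contains the last term $\xi_M$ and $x_M$ is a source, then the cap is the run on $L$ from $x_n$ to $\bar f(x_M)$. Otherwise there is no cap. The bar of this fan on $L$ that starts with $1\in N_0$ is called {\it inherited}. We pair it with the string of $\xi_n$.
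\item For each $l$ such that $b_{l+1}$ belongs to a given fan, each element $c$ of a basis of $C_l$ produces a fan at $b_{l+1}$, without a cap and of degree $\deg c+1$.
\end{enumerate}
Rule (R1) makes sense by Lemma \ref{bars} (1). The next lemma says that threads and fans fit together.

\begin{lem}\label{match}
Let a bar $\varphi_h,\dots,\varphi_{h+t}$ on $L$ be paired with the string of $\xi_n$.
\begin{enumerate}
\item The string begins with $\xi_{n+2u}=(b_{h+u},u)$ for $0\le u\le t$. It has no further terms, unless $h+t=m$.
\item If $u\le t$ and $L\in S_{h+u+1}$, then $\varphi_{h+u}\in A_L$ if and only if $\xi_{n+2u+1}$ is a term.
\end{enumerate}
\end{lem}
\begin{proof}
If the bar is not inherited, then the cap is not a run on $L$ that starts at $b_h$. So the claims follow from Lemma \ref{thread} (2) and Lemma \ref{bars} (2).

Let the bar be inherited, so that $h=0$ and $n\ge1$. The exceptional step in the definition of the thread applies only to the string of $\xi_0$. Hence each term of our string is obtained from the previous one by $s$. We argue by induction on $u<m$. Suppose that the bar contains $\varphi_u$ and the string contains $\xi_{n+2u}=(b_u,u)$. If $b_u$ is not a source on $L$, then both end here. Otherwise let $\rho$ be the run $(b_0,\dots,b_{u+1})$ on $L$.

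If $\xi_{n+2u}$ is the last term, then $\rho$ is the cap. So $\varphi_u\notin A_L$, and both the bar and the string end here.

Suppose that $\xi_{n+2u+1}$ is a term. Then the cap is not a subrun of $\rho$. Let $y_j$ be the sequence of Definition \ref{dfadm} for $\rho$. We have $y_0\preceq\xi_{n+1}$, and Lemma \ref{order} gives inductively
\[
y_j=s(y_{j-1})\preceq s(\xi_{n+2j-1})\preceq\xi_{n+2j+1}.
\]
For $j\le u$, the position $x_{n+2j+1}$ is less than $\bar f(x_{n+2j})=b_{j+1}$. So $\rho$ is admissible, and $\varphi_u\in A_L$ by Lemma \ref{bars} (2). By Lemma \ref{bars} (3), the bar continues if and only if $\rho$ is alive. By the definition of $s$ and Lemma \ref{thread} (1), the string continues under the same condition.
\end{proof}

We therefore pair $\varphi_{h+u}$ with $\xi_{n+2u}$. For each line $L$, this gives a bijection, in degrees at most $2m$, between the $L$-basis elements of all fans and those terms of threads on $L$ whose position is a point. It preserves degrees and positions.

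\subsection{Construction of the resolution}
For a gap $x$ of $L$, let $P_x$ be the colimit of the modules $P_y$ as $y\in x$ decreases. The transition map for $y'\preceq y$ is left multiplication by $e_{y'y}$, or zero if $y'\not\to y$. This is a filtered colimit of projective modules, so $P_x$ is flat. An element $e_{yz}$ survives in it if and only if $y'\to z$ for all $y'\in x$ below $y$. By Proposition \ref{lines} (1) and (2), this forces $z\in L$. So $P_x$ has a $\Z$-basis indexed by $D(x)$. Since $x$ has no least element, we have $P_x\otimes_R\Z_\omega=0$.

We define a graded flat module by
\[
F_*=\bigoplus_{\text{fans}}\ \bigoplus_lN_l\otimes P_{b_l}\ \oplus\bigoplus_{\text{terms $\xi_n$ at gaps}}P_{x_n},
\]
keeping only the summands of degree at most $2m$.

For a term $\xi_n$ of a thread on $L$ and $z\in D(x_n)$, we define $[n,z]\in F_*e_z$, leaving the thread out of the notation. If $x_n$ is a gap, it is the basis element of $P_{x_n}$ indexed by $z$. If $x_n$ is a point, it is $\varphi\otimes e_{x_nz}$, where $\varphi$ is paired with $\xi_n$. We put $[n,z]=0$ if $n<0$ or if $z\in Y\setminus D(x_n)$. By Proposition \ref{lines} (1) and (2),
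\begin{equation}\label{action}
[n,z]\,e_{zw}=[n,w]\qquad\text{if $z\in L$, $x_n\prec z$ and $z\to w$.}
\end{equation}

We define $\del\colon F_*\to F_{*-1}$ as follows.
\begin{itemize}
\item If $x_n$ is a gap, then $\del[n,z]=[n-1,z]$. This is $R$-linear by \eqref{action} and $f(x_{n-1})\preceq f(x_n)$.
\item If a fan is produced by (R3) from $c\in C_l$, then $\del$ sends its element $1\in N_0$ to $c\otimes e_{b_lb_{l+1}}$.
\item On every other $N_l$, we put $\del=\sum_L\del_L$, summed over the lines through $b_l$. Here $\del_L\varphi=[n-1,b_l]$ for an $L$-basis element $\varphi$ paired with $\xi_n$.
\end{itemize}
The last sum is finite on each element. Indeed, $\del_L$ kills the first element of each bar that is not inherited. So for $l=0$ at most one line contributes. For $l\ge1$, the map $\del_L$ is zero if $L\notin S_l$, and it factors through $\pi_L$ if $L\in S_l$.

\begin{prop}\label{resol}
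$(F_*,\del)$ is a chain complex with $H_0=\Z_o$ and $H_n=0$ for $0<n<2m$. Moreover, the differential of $F_*\otimes_R\Z_\omega$ is zero.
\end{prop}
\begin{proof}
Fix $z\in Y$. The group $F_*e_z$ is the direct sum of the following groups.
\begin{enumerate}[label=(\roman*)]
\item The groups $N_l\otimes e_z$ with $b_l=z$.
\item The groups $N_l\otimes e_{b_lz}$, where $z$ is the partner of $b_l$.
\item The groups $\Z[n,z]$ for the terms with $x_n\prec z\prec\bar f(x_n)$, in threads on lines through $z$.
\end{enumerate}
Type (iii) accounts for the gaps and for the summands in which $(b_l,z)$ is a segment. For the latter, we use the $L$-basis for the unique line $L$ that contains the segment.

On type (iii), we have $\del[n,z]=[n-1,z]$. To see this when $x_n$ is a point, note that a line $L'\ne L$ through $x_n$ does not contain $z$. So $\del_{L'}$ contributes nothing by \eqref{action}. A boundary coming from (R3) also contributes nothing, because an ambiguous pair cannot be extended. On type (ii), we have $\del=0$. This follows in the same way, since $z\notin D(x_{n-1})$ by \eqref{mono} whenever $x_n=b_l$.

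We now regroup these summands into complexes of two kinds.

(A) Take a thread for which case (a) of Lemma \ref{thread} (3) holds at $z$. Then $\del[j+1,z]=[j,z]$ and $\del[j,z]=0$. So these two elements span an exact complex. Here $[j,z]$ is of type (iii). The element $[j+1,z]$ is of type (iii) or generates $N_0$ in a fan at $z$ produced by (R2).

(B) Take a fan and an index $l<m$ with $b_{l+1}=z$. For $L\in S_{l+1}$, send an $L$-basis element $\varphi\in A_L$, paired with $\xi_j$, to $[j+1,z]$. By Lemma \ref{bars} (2) and Lemma \ref{match} (2), this identifies $A_L$ with the span of the elements $[j+1,z]$ for which $\xi_j$ is paired with an $L$-basis element of $N_l$ and $j<M$. We also identify $C_l$ with the sum of the groups $N_0$ in the fans that it produces by (R3). We have $\del[j+1,z]=\varphi\otimes e_{b_lz}$, and by Lemma \ref{match} (1) the map $\del_L$ on $N_{l+1}$ becomes $\pi_L$. So $\del$ restricts to the sequence
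\[
0\too N_{l+1}\too\Bigl(\bigoplus_{L\in S_{l+1}}A_L\Bigr)\oplus C_l\too N_l\otimes e_{b_lz}\too0.
\]
It is exact by \eqref{exact} and the choice of $C_l$.

We check that no summand is missed or repeated. By Lemma \ref{thread} (3), each element of type (iii) lies in exactly one complex. It lies in (A) in case (a), and in (B) in case (b). Each group of type (ii) with $l<m$ lies in one complex (B), and those with $l=m$ have degree $2m$. A group of type (i) lies in (B) if $l\ge1$ or if its fan comes from (R3). It lies in (A) if $l=0$ and its fan comes from (R2), again by Lemma \ref{thread} (3). Only the group $N_0$ of the initial fan remains, and it occurs for $z=o$.

Thus $F_*e_z$ is a direct sum of exact complexes truncated above degree $2m$, of groups in degree $2m$, and, if $z=o$, of $\Z$ in degree $0$. This proves the first assertion. The image of $\del$ lies in the span of the $P_x$ for gaps $x$ and of the $N_l\otimes e_{b_lz}$ with $z\ne b_l$. All of these map to zero in $F_*\otimes_R\Z_\omega$, which proves the second.
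\end{proof}

\section{Magnitude homology of kite-free spaces}\label{sechom}
\subsection{Description of magnitude homology via fans}

\begin{thm}\label{main}
Let $X$ be a kite-free quasi metric space, let $\omega$ be a route, and let $n<2m$. Then
\[
\MH_n(\omega)\cong\bigoplus N_l,
\]
where the sum is over the fans generated by \textup{(R0)--(R3)} in $Y_\omega$ and the indices $l$ such that $b_l=\omega$ and $N_l$ has degree $n$. In particular, $\MH^\ell_n(X)$ is free for all $n$ and $\ell$.
\end{thm}
\begin{proof}
By Proposition \ref{resol}, $F_*$ is the part in degrees at most $2m$ of a flat resolution of $\Z_o$. So \eqref{tor} gives $\MH_n(\omega)\cong F_n\otimes_R\Z_\omega$, which is the stated sum. Each $N_l$ is free, and $m$ is arbitrary.
\end{proof}

Corollary \ref{riem} follows by Lemma \ref{nonbr}.

Now let $X$ be finite, and take $m\ge|Y|$. The degree of a summand at $v$ is at most the length of a longest chain from $o$ to $v$. So nothing is truncated, and $F_*$ is a finite projective resolution. Choose a basis of each $N_l$, and write $v(g)=b_l$ for a basis element $g$. We define chains $\theta(g)$ recursively. For the generator $g$ of degree $0$, put $\theta(g)=(|o|)$. Otherwise write $\del g=\sum_hc_h\,h\otimes e_{v(h)v(g)}$, and put
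\[
\theta(g)=\sum_hc_h\,\bigl(\theta(h),|v(g)|\bigr),
\]
where the point $|v(g)|$ is appended to each tuple in $\theta(h)$.

\begin{prop}\label{finite}
Let $X$ be finite and kite-free. The chains $\theta(g)$ with $v(g)=\omega$ are cycles, and they form a basis of $\MH_*(\omega)$. The number of them in each degree is determined by \textup{(R0)--(R3)} and \eqref{rankformula}.
\end{prop}
\begin{proof}
Let $g$ have degree $n$. By induction, the faces $\del_i$ with $i<n-1$ cancel on $\theta(g)$. The face $\del_{n-1}$ vanishes on $\theta(g)$ because $\del^2g=0$. Hence $\theta(g)$ is a cycle, and $g\mapsto(-1)^{n(n+1)/2}\theta(g)$ is a chain map $F_*\to B_*$ over the identity of $\Z_o$. Such a map is a homotopy equivalence, which proves the first assertion.

By \eqref{flags} and \eqref{rankformula}, the ranks of all members of all flags in a fan are computed recursively from $\rank N_0=1$. They give $\rank C_l$ by \eqref{exact}. They also give the rank $\rho(i,j)$ of $\pi_L^{j-i}\colon N_j\to N_i$, which we take to be $0$ if this map is not defined. The number of bars on $L$ from $i$ to $j$ is
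\[
\rho(i,j)-\rho(i-1,j)-\rho(i,j+1)+\rho(i-1,j+1).
\]
The rules (R0)--(R3) use nothing else from the groups $N_l$.
\end{proof}

\subsection{Geodetic spaces}
Let $X$ be geodetic. Then there are no flips in any finite subspace, so $Y$ is totally ordered and has no ambiguous pairs. A tuple in $\omega$ covers $Y$ by finitely many segments. So the lines are intervals $L_1,\dots,L_k$ of $Y$, placed end to end. A thread is simply given by $x_1=x_0^+$ and $x_{n+2}=f(x_n)$.

\begin{cor}\label{geod}
Let $X$ be geodetic. Suppose that, for every $i$, the thread on $L_i$ from its first point has a term $\xi_{n_i}$ at its last point. Then $\MH_*(\omega)$ is $\Z$, in degree $n_1+\dots+n_k$. Otherwise $\MH_*(\omega)=0$.
\end{cor}
\begin{proof}
Every fan consists of $N_0$ only. A fan produces a thread with more than one term exactly when it lies at the first point of some $L_i$. Now apply Theorem \ref{main}.
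\end{proof}

If $X$ is finite, then the cycles $\theta(g)$ are single tuples. Their first step is an edge, and $x_{i+1}$ is the first point after $x_i$ on the route for which $x_{i-1}\le x_i\le x_{i+1}$ fails. This is the basis of \cite[Theorem 1.1]{AW}. If $X$ is infinite, then some of the intermediate terms may be gaps. Such classes are missing from that list, because a basis tuple of a finite subspace need not be a basis tuple of a larger one.

\begin{eg}\label{menger}
Consider the subspace
\[
X=\{0,2\}\cup(\tfrac12,1)\cup(\tfrac{11}4,3)
\]
of the circle $\R/\frac72\Z$ with the arc length metric. It has no antipodal pair, so it is geodetic. It is also Menger convex, that is, there is a further point between any two distinct points. Hence no tuple with $n>0$ satisfies the conditions of \cite[Theorem 1.1]{AW}.

However, $(0,y,2)$ is a cycle of length $2$ for each $y\in(\frac12,1)$, since $d(0,2)=\frac32$. A tuple that has one of these as a face is of the form $(0,y,y',2)$ with $\frac12<y<y'<1$, and its boundary is $(0,y,2)-(0,y',2)$. So the sum of the coefficients of these cycles vanishes on boundaries, and $\MH^2_2(X)\ne0$. The corresponding thread consists of the point $0$, the gap $0^+$ and the point $2$. The example also shows that the vanishing for geodetic Menger convex spaces stated in \cite[Section 5.3]{AW} needs a further hypothesis.
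\end{eg}

\subsection{Centrally symmetric subsets of spheres}
Let $X=-X$ be a finite subset of a round unit sphere, with at least four points. Let $k(a)$ be the number of edges that start at $a$. It equals the number of geodesics in $X$ from $a$ to $-a$, so $k(a)=k(-a)\ge2$.

\begin{thm}\label{sphere}
The group $\MH^\ell_n(X)$ is free of rank
\[
\sum c_0\cdots c_{j-1}\,(k(a_j)-1)^{l_j}.
\]
The sum is over all $j\ge0$, points $a_0,\dots,a_j\in X$ and integers $l_0,\dots,l_j\ge0$ such that each $\alpha_i=((-1)^{l_i}a_i,a_{i+1})$ with $i<j$ is an edge, and
\[
n=j+2\sum_il_i,\qquad \ell=\pi\sum_il_i+\sum_i\ell(\alpha_i).
\]
The factors are
\[
c_i=\begin{cases}(k(a_i)-1)^{l_i-1}(k(a_i)-2)& \text{if }l_i>0,\\ 0&\text{if $l_i=0$, $i>0$, and $\alpha_{i-1},\alpha_i$ are straight},\\ 1&\text{otherwise.}\end{cases}
\]
\end{thm}
\begin{proof}
A line $L$ runs along a great circle. A point $x\in L$ is a source if $L$ continues for length at least $\pi$ beyond $x$, and $f(x)$ is empty otherwise. By induction on the number of steps, every run has $y_j=(b_j^+,j)$, and so is admissible and alive.

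In a fan without a cap that lies over the point $a\in X$, the group $N_l$ is therefore a tensor product of $l$ free groups of rank $k(a)-1$. All $\pi_L$ are onto, all $C_l$ are zero, and each bar continues as long as $b_l\in L$. The terms of the resulting threads are the translates of $x_0$ and $x_0^+$ by multiples of $\pi$. So the last term is not a source, and no caps arise. Moreover, (R2) applies only to $\xi_1$.

Thus each fan is reached from the initial one by repeatedly choosing a level $l_i$, an edge $\alpha_i$, and a bar that starts at level $l_i$ on the line of $\alpha_i$ and is not inherited. If $l_i>0$, then this line lies in $S_{l_i}$ by central symmetry, so the number of such bars is $\rank N_{l_i}-\rank N_{l_i-1}$. In all cases the number is $c_i$. Now sum Theorem \ref{main} over all routes.
\end{proof}

\begin{eg}
After rescaling, the cycle graph $C_{2p}$ with $p\ge3$ is a set of $2p$ equally spaced points on a circle. Here $k=2$, so only $l_j$ can be non-zero, and the edges go back and forth. Hence $\MH^{pl+j}_{2l+j}(C_{2p})$ has rank $2p$ for $j=0$ and rank $4p$ for $j>0$. This agrees with \cite{Gu} and \cite[Section 8]{AW}.
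\end{eg}

\section{Criterion for torsion-freeness}
Recall that $\mathcal M(k,\beta)$ is the class of metric spaces in which all antichains of the posets $I(a,b)$ have at most $k$ elements, and all antichains of the posets $E^+(x,y)$ have at most $\beta$ elements.

\begin{thm}\label{sharp}
If $k=1$ or $\beta=1$, then every space in $\mathcal M(k,\beta)$ has free magnitude homology. On the other hand, $\mathcal M(2,2)$ contains a space $X$ with eleven points such that $\MH^4_3(X)$ has $2$-torsion.
\end{thm}
\begin{proof}
The first assertion follows from Theorem \ref{main}, since these spaces are geodetic or non-branching.

For the second, we use a cycle of nine flips, as Fu and Ivanov did for path homology in \cite{FI}. Let $X=\{a,b\}\cup\{u_i,v_i,w_i\mid i\in\Z/3\}$. The pairs
\[
\{a,u_i\},\quad\{u_i,v_i\},\quad\{u_i,v_{i+1}\},\quad\{v_i,w_i\},\quad\{v_{i+1},w_i\},\quad\{w_i,b\}
\]
have distance $1$. The pairs $\{a,v_i\}$, $\{u_i,w_i\}$ and $\{v_i,b\}$ have distance $2$. All other pairs have distance $\frac32$. This is a metric, as all distances lie in $[1,2]$. Up to reversal, the triples of distinct points with $x\le y\le z$ are
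\[
(a,u_i,v_j),\qquad(u_i,v_j,w_i),\qquad(v_j,w_i,b)\qquad\text{with }j\in\{i,i+1\}.
\]
Hence $X\in\mathcal M(2,2)$.

The tuples from $a$ to $b$ of length $4$ with integer steps span a direct summand $C_*$ of $\MC^4_*(X)$. We have $C_5=0$. The group $C_4$ has as a basis the twelve tuples
\[
\langle i,j,h\rangle=(a,u_i,v_j,w_h,b),\qquad j\in\{i,i+1\},\quad h\in\{j-1,j\}.
\]
Each non-zero face of one of them is a face of exactly one other, with the same sign. So their sum is a cycle modulo $2$. In an integral cycle, two tuples with a common face have opposite coefficients. Consecutive members of the sequence
\[
\langle i,i,i\rangle,\quad\langle i,i+1,i\rangle,\quad\langle i+1,i+1,i\rangle,\quad\langle i+1,i+1,i+1\rangle,\quad\dots
\]
have a common face, and the sequence closes up after nine steps. So these nine coefficients vanish. Each remaining tuple $\langle i,i+1,i+1\rangle$ has a face in common with $\langle i,i+1,i\rangle$. Thus $H_4(C_*)=0$, while $H_4(C_*\otimes\Z/2)\ne0$. By the universal coefficient theorem, $H_3(C_*)$ has $2$-torsion.
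\end{proof}

\section{Linear algebra of fans}\label{secla}
In this section, we prove Proposition \ref{fanprop}. Definition \ref{dffan} makes sense for arbitrary sets $S_l$, an arbitrary collection of forbidden runs, and arbitrary coefficients. The relations \eqref{exact} and \eqref{flags} hold in this generality.

\subsection{Coefficients in a field}
Suppose that all $S_l$ are finite, and take coefficients in a field. We say that an endomorphism {\it lowers} a flag if it maps each non-zero member into the next smaller member. A finite family of flags $\K^L$ in a vector space, each containing $0$ and the whole space, is {\it rigid} if the following holds: whenever each $\theta_L$ lowers $\K^L$ and $\sum_L\theta_L=0$, all $\theta_L$ are zero. Adding a trivial flag or omitting a flag preserves rigidity.

\begin{lem}\label{maxrank}
Let $(\K^L)$ be a rigid family of flags in $N$, and let $E_L\in\K^L$. Then the sum map $\bigoplus_LE_L\to N$ is injective or surjective.
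\end{lem}
\begin{proof}
Otherwise, there are $v_L\in E_L$, not all zero, with $\sum_Lv_L=0$. There is also a linear form $\lambda\ne0$ that vanishes on all $E_L$. The map $\theta_L=\lambda(-)v_L$ kills $E_L$ and has image in $E_L$, so it lowers $\K^L$. These maps contradict rigidity.
\end{proof}

\begin{lem}\label{rigid}
The family $(\K^L_l)_L$ in $N_l$ is rigid for every $l$. Consequently, \eqref{rankformula} holds for dimensions over any field.
\end{lem}
\begin{proof}
For $l=0$, all flags are trivial. Assume rigidity for $l$. For $L\in S_{l+1}$, let $\theta'_L$ lower $\K^L_{l+1}$, and suppose that $\sum_L\theta'_L=0$.

By \eqref{flags}, $\theta'_L$ kills $\Ker\pi_L$, so it induces a map $\im\pi_L\to N_{l+1}$. Choose a projection of $A_L$ onto $\im\pi_L$ that preserves the members of $\K^L_l$ contained in $A_L$. This is possible because a flag and a subspace have a common adapted basis. The composite is a map $a_L\colon A_L\to N_{l+1}$ with $a_L\pi_L=\theta'_L$. By \eqref{flags}, the map $\pi_La_L$ lowers the part of $\K^L_l$ inside $A_L$.

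The map $\sum_La_L\colon\bigoplus_LA_L\to N_{l+1}$ vanishes on the subspace $N_{l+1}$. So by \eqref{exact} there is a map $g\colon N_l\to N_{l+1}$ that restricts to $a_L$ on each $A_L$. Put $\theta_L=\pi_Lg$. It has image in $A_L$ and agrees with $\pi_La_L$ on $A_L$, so it lowers $\K^L_l$. Also $\sum_L\theta_L=0$, because $\sum_L\pi_L=0$. Hence all $\theta_L$ are zero. Then $g=0$ by \eqref{exact}, and so all $\theta'_L$ are zero.

Finally, $\pi_L^{-1}(E)$ is the kernel of the sum map $E\oplus\bigoplus_{L'\ne L}A_{L'}\to N_l$. So Lemma \ref{maxrank} gives its dimension.
\end{proof}

\subsection{Integer coefficients}
\begin{lem}\label{freecoker}
In a fan, the sum map $\bigoplus_LA_L\to N_l$ and the iterates $\pi_L^{j-i}\colon N_j\to N_i$ have free cokernels. If all $S_l$ are finite, then \eqref{rankformula} holds.
\end{lem}
\begin{proof}
First suppose that all $S_l$ are finite. By Lemma \ref{rigid} and induction, the dimension of each member of each flag is the same over all fields. Each member is the kernel of an integer matrix, whose rank is thus independent of the field. So the formation of this kernel commutes with reduction to any field. It follows that \eqref{rankformula} holds over $\Z$, and that the maps in question have the same rank over all fields. Hence their cokernels are free.

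In general, restrict the $S_l$ to finite sets of lines. The cokernels are filtered colimits of the cokernels for these finite systems, so they are torsion-free. To prove that they are free, we make one observation. A function $\varphi\in N_l$ has finite support, and at most one run with one step is forbidden. Hence $\varphi\in A_L$ for all but finitely many $L\in S_{l+1}$. So if $S_{l+1}$ is infinite, then
\begin{equation}\label{onto}
\sum_{L\in S_{l+1}\setminus\Sigma}A_L=N_l\qquad\text{for every finite set $\Sigma$.}
\end{equation}

Call a finite family of flags in a group {\it split} if the group is a direct sum of finitely generated subgroups, in such a way that each member of each flag is the sum of its intersections with them. We claim that every finite subfamily of $(\K^L_l)_L$ is split. This is clear for $l=0$; assume it for $l$. If $S_{l+1}$ is finite, choose a splitting for the flags $\K^L_l$ with $L\in S_{l+1}$. It induces a splitting of $N_{l+1}$ by \eqref{exact} and \eqref{flags}. If $S_{l+1}$ is infinite, let $\Sigma\subset S_{l+1}$ be finite. By \eqref{onto}, the map $(\pi_L)_{L\in\Sigma}$ is onto the free group $\bigoplus_{L\in\Sigma}A_L$. So
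\[
N_{l+1}\cong K\oplus\bigoplus_{L\in\Sigma}A_L,
\]
where $K$ is free and the $\pi_L$ are the projections. We split each $A_L$ according to $\K^L_l$, and we split $K$ into cyclic groups. This proves the claim.

The image of $\pi_L\colon N_{l+1}\to N_l$ is $A_L\cap\sum_{L'\ne L}A_{L'}$, which is $A_L$ if $S_{l+1}$ is infinite. By the claim and \eqref{onto}, the groups
\[
N_l\Big/\sum_LA_L\qquad\text{and}\qquad N_l/(E+\im\pi_L)\quad(E\in\K^L_l)
\]
are therefore direct sums of finitely generated groups. The first is torsion-free, hence free. For $E=\Ker\pi_L^{l-i}$, the second is isomorphic to $\pi_L^{l-i}N_l/\pi_L^{l+1-i}N_{l+1}$. This is a subgroup of a torsion-free cokernel, so it is also free. The cokernel of $\pi_L^{j-i}$ has a finite filtration with these groups as quotients, so it is free.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fanprop}]
Parts (1) and (3) follow from Lemma \ref{freecoker}. Part (2) holds for any finite sequence $M_i\leftarrow\dots\leftarrow M_j$ of free abelian groups in which all composites have free cokernels. For finitely generated groups, see \cite{LH}; we give the short argument in general.

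The images $I_l$ of the $M_l$ in $M_i$ form a descending chain with free quotients. Choose a basis of $M_i$ adapted to this chain. Lift each basis element to the last $M_l$ whose image contains it, and take the images of the lift in the intermediate groups. This gives bars that start at $i$. They span a subsequence that maps isomorphically onto $(I_l)_l$. So the original sequence is the direct sum of this subsequence and the sequence of kernels of $M_l\to M_i$. The latter satisfies the same hypothesis and vanishes at $i$, so we conclude by induction on $j-i$.
\end{proof}

\end{document}
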